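\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ilim}{\varinjlim}
\newcommand{\plim}{\varprojlim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the duality between the direct and inverse limits
of even $K$-groups in multiple $\Zp$-extensions}
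\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Lim proved that, in a $\Zp^d$-extension of a number field, the
inverse limit of the $p$-parts of the even $K$-groups is pseudo-isomorphic,
after inverting the Galois action, to the Pontryagin dual of their direct
limit. We give a short proof of this theorem. One suitably chosen annihilator
of the inverse limit reduces it to the self-duality of a group ring modulo a
principal ideal.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number field $F$. The $p$-parts of the class groups in a
$\Zp$-extension of $F$ form an inverse system under the norm, and a direct
system under extension of ideals. Iwasawa \cite[Theorem 11]{Iw73} showed that
the inverse limit, with its Galois action inverted, is pseudo-isomorphic to the
Pontryagin dual of the direct limit. For $\Zp^d$-extensions, partial results of
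Nekov\'a\v{r} \cite{Ne} and Vauclair \cite{Vau} were completed by Lai and Tan
\cite{LT}, and Kataoka \cite{Kat} has recently found another proof.

Our subject is the analogue for higher even $K$-groups. Suppose that $F$ is
totally imaginary if $p=2$. Let $F_\infty/F$ be a Galois extension with group
$G\cong\Zp^d$, where $d\geq 1$, and put $\La=\Zp[[G]]$. Let $i\geq 2$. As $L$
runs over the finite subextensions of $F_\infty/F$, the finite groups
$K_{2i-2}(\Op_L)[p^\infty]$ form an inverse system under the transfer maps, and
a direct system under the maps induced by the inclusions of rings of integers.
We denote by $M^\iota$ the twist of a $\La$-module $M$ by the automorphism
$\iota$ of $\La$ which inverts the elements of $G$. The Pontryagin dual
$(-)^\vee$ carries the usual action $(gh)(x)=h(g^{-1}x)$. The following theorem
is due to Lim \cite[Theorem 3.1]{Lim}.

\begin{thm2}[Theorem \ref{main}]
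There is a pseudo-isomorphism of finitely generated torsion $\La$-modules
\[ \Big(\plim_L K_{2i-2}(\Op_L)[p^\infty]\Big)^\iota \sim
   \Big(\ilim_L K_{2i-2}(\Op_L)[p^\infty]\Big)^\vee. \]
\end{thm2}

Lim's proof has an arithmetic half and an algebraic half. The first uses
Nekov\'a\v{r}'s descent spectral sequence to identify the $K$-groups with the
coinvariants $M_U$ of their inverse limit $M$, for $U$ open in $G$. The second,
in the 2022 version of \cite{Lim}, identifies $(\ilim M_U)^\vee$ with
$\Ext^1_\La(M,\La)$ by comparing Ext groups over $\La$ with Ext groups over each
$\Zp[G/U]$. This comparison needs the finiteness of $H_1(U,M)$, which comes from
a theorem of Serre \cite{Se}. Results of Balister--Howson \cite{BH} and
Perrin-Riou \cite[Proposition 8]{PR} then show that $M$ is torsion and that
$\Ext^1_\La(M,\La)\sim M^\iota$. In later work \cite{LimNC}, Lim reaches
$\Ext^1_\La(M,\La)$ through an exact sequence of Jannsen
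\cite[Theorem 2.1]{Ja}, and again has to control $H_1(U,M)$. Kataoka \cite{Kat}
has extended the algebraic pseudo-isomorphism to modules with infinite
coinvariants, by taking both limits over the torsion subgroups of the $M_U$.
This is what class groups require, and we do not aim at that generality.

We keep Lim's division into two halves, but use none of the results just listed.
The algebraic half becomes the following statement, in which $M_n$ denotes the
coinvariants of $M$ under $G^{p^n}$, the direct limit is taken along the norm
maps, and $(-)^*=((-)^\vee)^\iota$.

\begin{thm2}[Theorem \ref{alg}]
Let $M$ be a compact $\La$-module such that every $M_n$ is finite. Then $M$ is
finitely generated, and there is a nonzero $f\in\La$ with $fM=0$ and
\[ \Big(\ilim_n M_n\Big)^*\cong\Hom_\La(M,\La/f)\sim M. \]
\end{thm2}

The idea is to choose the annihilator $f$ so that no character of finite order
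vanishes on it. This is possible because there are only countably many such
characters. For $R=\La/f$, the rings $R_n$ are then finite and self-dual, and
the proof is summarized by
\[ \Big(\ilim_n M_n\Big)^* \cong \Big(M\ot_\La\ilim_n R_n\Big)^*
   \cong \Hom_\La\Big(M,\plim_n R_n^*\Big) \cong \Hom_\La(M,R)\sim M. \]
The only calculation at finite level takes place in $R_n$. The module $M$ enters
through the tensor--Hom adjunction, so no Ext group or higher homology group
arises. For the arithmetic half, we start from the same cohomological
description of the $K$-groups as Lim, and replace the spectral sequence by the
right exactness of $H^2$. The argument also recovers Lim's criterion for the
vanishing of the direct limit (Corollary \ref{K zero}).

The individual ingredients have precedents. The choice of $f$ is an instance of
countable prime avoidance, due to Burch \cite{Bu} and Sharp--V\'amos \cite{SV}.
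The self-duality of $R_n$ comes from the coefficient of the identity in a group
ring, a functional whose behaviour under norms is also used in \cite{Lim}. The
final reduction to cyclic modules is the standard one from Iwasawa's theory of
adjoints (see \cite{Iw73}, \cite{PR} and \cite[Chap.~V, \S5]{NSW}). Codescent in
the top cohomological degree is classical (see \cite[Proposition 3.3.11]{NSW}).
The contribution of this paper is the reduction to the single ring $\La/f$.

\section{Modules with finite coinvariants} \label{algebra}

Let $\gamma_1,\dots,\gamma_d$ be a basis of $G\cong\Zp^d$. The ring $\La$ is a
power series ring over $\Zp$ in the $\gamma_j-1$, and hence a Noetherian unique
factorization domain. A finitely generated $\La$-module is \emph{pseudo-null} if
its localization at every prime of height at most one is zero. A homomorphism of
finitely generated modules is a \emph{pseudo-isomorphism} if it becomes an
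isomorphism at all these primes. We use two textbook facts.
\begin{itemize}
\item Nakayama's lemma \cite[Lemma 5.2.18]{NSW}: a compact $\La$-module with
finite $G$-coinvariants is finitely generated.
\item The structure theorem \cite[Proposition 5.1.7]{NSW}: a finitely generated
torsion $\La$-module admits a pseudo-isomorphism to a finite sum
$\bigoplus_j\La/f_j$, where each $f_j$ is a power of a prime element.
\end{itemize}
Among finitely generated torsion modules, the existence of a pseudo-isomorphism
is an equivalence relation, written $\sim$.

For $n\geq 0$, put $G_n=G/G^{p^n}$ and $\La_n=\Zp[G_n]$. The kernel $I_n$ of
$\La\to\La_n$ is generated by the elements $\gamma_j^{p^n}-1$. For a
$\La$-module $M$, put
\[ M_n=M/I_nM=M\ot_\La\La_n. \]
Let $\nu_n\in\La$ be the sum of a set of representatives of
$G^{p^n}/G^{p^{n+1}}$. Since $\nu_nI_n\subseteq I_{n+1}$, multiplication by
$\nu_n$ induces a map $M_n\to M_{n+1}$, the \emph{norm map}. The limit
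$\ilim_n M_n$ is always formed with these maps.

For a $\La$-module $D$, we let $D^*=\Hom_{\Zp}(D,\Qp/\Zp)$, with the action
$(\lambda h)(x)=h(\lambda x)$. Thus $D^\vee=(D^*)^\iota$ when $D$ is discrete.

\begin{defn}
Following \cite{Lim}, we call a compact $\La$-module $M$ \emph{systematically
coinvariant-finite} if $M_n$ is finite for all $n\geq 0$.
\end{defn}

\begin{theorem} \label{alg}
Let $M$ be systematically coinvariant-finite. Then $M$ is finitely generated,
and there is a nonzero $f\in\La$ with $fM=0$ for which one has an isomorphism
and a pseudo-isomorphism of $\La$-modules
\[ \Big(\ilim_n M_n\Big)^*\cong\Hom_\La(M,\La/f)\sim M. \]
\end{theorem}

The proof needs two lemmas. The first produces $f$.

\begin{lemma} \label{choose f}
A systematically coinvariant-finite module $M$ is finitely generated, and is
killed by an element $f\in\La$ whose image in $\Qp[G_n]$ is a unit for every
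$n$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $M$ has a finite set of generators, say $r$ in number. Let
$a_0,\dots,a_k$ generate the annihilator of $M$.

Let $\chi:G_n\to\overline{\mathbb{Q}}_p^{\times}$ be a character, regarded also
as a ring homomorphism on $\La$, and let $c$ be the order of $M_n$. Then
$cM\subseteq I_nM$. Writing this out on the generators and applying Cramer's
rule, we find an $r\times r$ matrix $B$ with entries in $I_n$ such that
$\det(c\cdot 1-B)$ kills $M$. The value of $\chi$ on this determinant is
$c^r\neq 0$. Hence some $\chi(a_j)$ is nonzero, and the polynomial
$\sum_j\chi(a_j)T^j$ has finitely many roots.

There are countably many pairs $(n,\chi)$, while $\Zp$ is uncountable. So some
$t\in\Zp$ is a root of none of these polynomials. The element $f=\sum_ja_jt^j$
kills $M$ and satisfies $\chi(f)\neq 0$ for all $(n,\chi)$. Multiplication by
$f$ on $\Qp[G_n]$ has determinant $\prod_\chi\chi(f)\neq 0$, where $\chi$ runs
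over the characters of $G_n$, so $f$ is a unit in $\Qp[G_n]$.
\end{proof}

\begin{lemma} \label{self dual}
Suppose that $f\in\La$ is a unit in every $\Qp[G_n]$, and let $R=\La/f$. Then
$(\ilim_n R_n)^*\cong R$ as $\La$-modules.
\end{lemma}

\begin{proof}
Multiplication by $f$ is injective on $\La_n$, and its cokernel $R_n$ is finite.
Let $\e_n:\Qp[G_n]\to\Qp$ take the coefficient of the identity. For
$x,y\in\La_n$, set
\[ \langle x,y\rangle_n=\e_n(xy/f)\bmod\Zp. \]
As $g$ runs over $G_n$, the numbers $\e_n(xg/f)$ run over the coefficients of
$x/f$. Therefore $\langle x,-\rangle_n$ vanishes exactly when $x\in f\La_n$. We
obtain a nondegenerate symmetric pairing on the finite group $R_n$, with
$\langle\lambda x,y\rangle_n=\langle x,\lambda y\rangle_n$ for $\lambda\in\La$,
and hence a $\La$-isomorphism $R_n\cong R_n^*$.

If $z\in\Qp[G_{n+1}]$ has image $\bar z$ in $\Qp[G_n]$, then
$\e_{n+1}(\nu_nz)=\e_n(\bar z)$, because both sides are the sum of the
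coefficients of $z$ over the kernel of $G_{n+1}\to G_n$. Taking $z=xy/f$ gives
\[ \langle x,\nu_ny\rangle_{n+1}=\langle\bar x,\bar y\rangle_n
   \qquad (x,y\in\La_{n+1}). \]
So the dual of the norm map $R_n\to R_{n+1}$ is the projection
$R_{n+1}\to R_n$, and
\[ \Big(\ilim_nR_n\Big)^*=\plim_nR_n^*\cong\plim_nR_n=R. \]
The last equality follows by passing to the inverse limit in the exact sequences
of compact modules $0\to\La_n\xrightarrow{f}\La_n\to R_n\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Take $f$ as in Lemma \ref{choose f}, so that in particular $f\neq 0$, and put
$R=\La/f$. Since $fM=0$, we have $M_n=M\ot_\La R_n$, compatibly with the norm
maps. Tensor products commute with direct limits, so the tensor--Hom adjunction
and Lemma \ref{self dual} give
\[ \Big(\ilim_nM_n\Big)^*\cong\Big(M\ot_\La\ilim_nR_n\Big)^*
   \cong\Hom_\La\Big(M,\Big(\ilim_nR_n\Big)^*\Big)\cong\Hom_\La(M,R). \]
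Like $M$, the last module is finitely generated and killed by $f$.

Let $\phi:M\to E=\bigoplus_j\La/f_j$ be a pseudo-isomorphism as in the structure
theorem. Localizing at the prime which divides $f_j$, we see that $f_j$ divides
$f$. Consequently,
\[ \Hom_\La(\La/f_j,R)=(f/f_j)\La/f\La\cong\La/f_j, \]
and so $\Hom_\La(E,R)\cong E$. Consider the composite
\begin{equation} \label{composite}
 M\xrightarrow{\ \phi\ }E\cong\Hom_\La(E,R)
  \xrightarrow{\ h\mapsto h\circ\phi\ }\Hom_\La(M,R).
\end{equation}
For finitely generated modules, Hom commutes with localization. Hence the last
arrow is an isomorphism at every prime at which $\phi$ is one, and
\eqref{composite} is a pseudo-isomorphism.
\end{proof}

\begin{corollary} \label{zero}
For a systematically coinvariant-finite module $M$, the limit $\ilim_nM_n$
vanishes precisely when $M$ is pseudo-null.
\end{corollary}

\begin{proof}
If the limit vanishes, then $M\sim 0$ by Theorem \ref{alg}. Conversely, unique
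factorization shows that the annihilator of a nonzero element of $\La/f$ is a
proper principal ideal, so $\La/f$ has no nonzero pseudo-null submodule. For
pseudo-null $M$ we therefore have $(\ilim_nM_n)^*\cong\Hom_\La(M,\La/f)=0$.
\end{proof}

\section{Arithmetic} \label{arithmetic}

We return to the setting of the introduction: $F$ is a number field, totally
imaginary if $p=2$, the extension $F_\infty/F$ has Galois group $G\cong\Zp^d$,
and $i\geq 2$. Let $F_n$ be the fixed field of $G^{p^n}$, and put
\[ A_n=K_{2i-2}(\Op_{F_n})[p^\infty],\qquad X=\plim_nA_n,\qquad
   A_\infty=\ilim_nA_n. \]
The fields $F_n$ are cofinal among the finite subextensions of $F_\infty/F$, so
$X$ and $A_\infty$ are the two limits of the introduction.

\begin{theorem} \label{main}
The $\La$-modules $X^\iota$ and $A_\infty^\vee$ are finitely generated, torsion
and pseudo-isomorphic.
\end{theorem}

The link with Section \ref{algebra} is the following proposition. Its statement
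is Lim's \cite[\S3]{Lim}, and we prove it at the end of this section.

\begin{proposition} \label{descent}
The projections $X\to A_n$ induce isomorphisms $X_n\cong A_n$ of finite
$\La$-modules. Under these, the norm map $X_n\to X_{n+1}$ becomes the map
$A_n\to A_{n+1}$ induced by $\Op_{F_n}\subseteq\Op_{F_{n+1}}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{descent}, the compact module $X$ is systematically
coinvariant-finite, and $\ilim_nX_n\cong A_\infty$. Theorem \ref{alg} shows that
$X$ and $A_\infty^*$ are finitely generated, torsion and pseudo-isomorphic.
Twisting by the ring automorphism $\iota$ preserves these properties, and
$(A_\infty^*)^\iota=A_\infty^\vee$.
\end{proof}

In the same way, Corollary \ref{zero} gives Lim's vanishing criterion.

\begin{corollary} \label{K zero}
One has $A_\infty=0$ if and only if $X$ is pseudo-null.
\end{corollary}

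It remains to prove the proposition. Let $S$ consist of the places of $F$ above
$p$ and $\infty$, and let $F_S$ be the maximal extension of $F$ unramified
outside $S$. It contains $F_\infty$ by \cite[Theorem 1]{Iw73}. Put
$G_S(F_n)=\Gal(F_S/F_n)$. All cohomology below is continuous. We quote two
standard results, both of which also underlie the proof in \cite{Lim}.

\begin{enumerate}
\item[(K)] The groups $A_n$ are finite \cite{Qui,Bo}, and there are
$G$-equivariant isomorphisms
\[ A_n\cong H^2\big(G_S(F_n),\Zp(i)\big) \]
under which transfer corresponds to corestriction, and the map induced by
inclusion corresponds to restriction. For the comparison maps and their
functoriality, see Soul\'e \cite{Sou} and Dwyer--Friedlander \cite{DF}. Their
bijectivity is the Quillen--Lichtenbaum conjecture, which follows from the
theorem of Rost and Voevodsky \cite{Vo}; see \cite[Theorem VI.8.2]{Wei}, and
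\cite{RW} for $p=2$.

\item[(C)] The group $G_S(F)$ has $p$-cohomological dimension at most $2$, and
its cohomology groups with finite $p$-primary coefficients are finite
\cite[Proposition 8.3.18 and Theorem 8.3.20]{NSW}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $T$ be a finitely generated $\Zp$-module with a continuous action of
$G_S(F)$. By (C) and \cite[Corollary 2.7.6]{NSW},
\[ H^3(G_S(F),T)=\plim_kH^3(G_S(F),T/p^kT)=0. \]
The long exact cohomology sequence therefore shows that $H^2(G_S(F),-)$ is right
exact on such modules.

Let $\sigma\in G_S(F)$ act on $\La_n$ as multiplication by the inverse of its
image in $G_n$. Shapiro's lemma \cite[Chap.~I, \S6]{NSW} and (K) give
$\La$-isomorphisms
\[ H^2\big(G_S(F),\La_n\ot_{\Zp}\Zp(i)\big)\cong
   H^2\big(G_S(F_n),\Zp(i)\big)\cong A_n, \]
under which the projection $\La_m\to\La_n$, for $m\geq n$, induces
corestriction. Write $\omega(x_1,\dots,x_d)=\sum_j(\gamma_j^{p^n}-1)x_j$.
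Tensoring the exact sequence
$\La_m^d\xrightarrow{\omega}\La_m\to\La_n\to 0$ with $\Zp(i)$ and applying
$H^2(G_S(F),-)$, we obtain exact sequences
\[ A_m^d\xrightarrow{\ \omega\ }A_m\lra A_n\lra 0, \]
compatible with the transfer maps as $m$ varies. All the terms are finite, so
the inverse limit $X^d\xrightarrow{\omega}X\to A_n\to 0$ is exact. This says
that $X/I_nX\cong A_n$.

Finally, on $A_{n+1}$ the composite $\mathrm{res}\circ\mathrm{cor}$ through
$A_n$ is multiplication by $\nu_n$ \cite[Corollary 1.5.7]{NSW}. For
$x=(x_m)_m\in X$, we thus have
\[ \mathrm{res}(x_n)=\mathrm{res}\big(\mathrm{cor}(x_{n+1})\big)=\nu_nx_{n+1}, \]
which is the second assertion.
\end{proof}

\section{Further remarks}

\begin{remark}
The pseudo-isomorphism can be written down. Let
$\phi=(\phi_j):X\to\bigoplus_j\La/f_j$ be as in the structure theorem. Each
$f_j$ divides $f$, and so is a unit in every $\Qp[G_n]$. Unwinding
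\eqref{composite} and Lemma \ref{self dual}, one finds that $x\in X$ is sent to
the character of $A_\infty$ given on $A_n$ by
\[ a\longmapsto\sum_j\e_n\big(\phi_j(x)\,\phi_j(y)/f_j\big)\bmod\Zp, \]
where $y\in X$ is any element with image $a$ in $A_n$. The auxiliary element $f$
does not appear in this formula.
\end{remark}

\begin{remark}
The description of the dual as an Ext group in \cite[\S2]{Lim} also follows from
Theorem \ref{alg}. Apply $\Hom_\La(M,-)$ to
$0\to\La\xrightarrow{f}\La\to\La/f\to 0$. Since $fM=0$, the group
$\Hom_\La(M,\La)$ vanishes and $f$ kills $\Ext^1_\La(M,\La)$. Hence
\[ \Ext^1_\La(M,\La)\cong\Hom_\La(M,\La/f)\cong\Big(\ilim_nM_n\Big)^*. \]
Here Ext has its natural $\La$-module structure. Twisting by $\iota$ gives the
form stated in \cite{Lim}.
\end{remark}

\begin{remark}
Let $T$ be any finitely generated $\Zp$-module with a continuous action of
$G_S(F)$ such that $H^2(G_S(F_n),T)$ is finite for all $n$. The proofs in
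Section \ref{arithmetic} apply unchanged with $T$ in place of $\Zp(i)$ and these
groups in place of $A_n$. This covers the variants for $i\leq 0$ that are
considered in \cite{Lim}.
\end{remark}

\end{document}
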